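# Integral motives which are not virtual varieties

Claude

*Autonomous unpublished manuscript*

We prove that, when correspondences have integer coefficients, a direct summand of the motive of a smooth projective variety need not be a linear combination of varieties, even over $\mathbb C$. This settles, for integral motives, the surjectivity half of a question raised by Grothendieck in his letter to Serre of 16 August 1964 [C-S]: how far from bijective is the map from the Grothendieck ring of varieties to that of motives?

Let $k$ be a field of characteristic zero and $\Lambda$ a commutative ring. Let $\mathbf M_\sim(k,\Lambda)$ be the category of pure motives over $k$ with coefficients in $\Lambda$, modulo an adequate equivalence relation $\sim$. Gillet and Soulé [G-S] attached to every variety a class in the Grothendieck ring of this category (see [G-N] and [Bi] for other constructions). Writing $\mathbb L$ for the class of the affine line, one obtains a ring homomorphism
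$$\chi:K_0(\mathrm{Var}_k)[\mathbb L^{-1}]\to K_0(\mathbf M_\sim(k,\Lambda)).\tag{0.1}$$
We call the elements of its image *virtual varieties*, and we write $C_\sim(k,\Lambda)$ for its cokernel as a map of abelian groups.

Our main result is that $C_\sim(k,\Lambda)$ has rank at least the cardinality of $k$, for every $k$, every $\sim$, and every $\Lambda$ which is not a $\mathbb Q$-algebra (Theorem 1). When $k$ contains $\overline{\mathbb Q}$, a class of infinite order occurs already among the summands of motives of curves (Theorem 2), and $C_\sim(k,\mathbb Z)$ contains every finite abelian group (Theorem 3). It follows that the triangulated category generated by the integral motives of smooth varieties is not closed under direct summands (Corollary 1). All our examples are effective, so the map from $K_0(\mathrm{Var}_k)$ to the Grothendieck ring of effective motives is not surjective either.

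The obstruction is Poincaré duality. The motive of a connected smooth projective variety is a Tate twist of its dual. We construct additive invariants which are insensitive to Tate twists and are inverted by duality; they vanish on virtual varieties. To find a motive on which they do not vanish, we take an elliptic curve $E$ with complex multiplication, a prime $\ell=\mathfrak l\bar{\mathfrak l}$ which splits in its endomorphism ring, and an isogeny $F\to F'$ of degree $\ell$. An explicit projector then defines a motive which agrees with $h^1(F)\otimes h^1(E)$ at $\mathfrak l$ and with $h^1(F')\otimes h^1(E)$ at $\bar{\mathfrak l}$.

The method has two limits. Grothendieck had rational coefficients in mind, and for $\Lambda=\mathbb Q$ we prove nothing: our examples become virtual varieties there. Also, our invariants vanish on multiples of $\mathbb L-1$, so they give no information on the completed rings used in motivic integration.

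Earlier work on (0.1) concerns mostly its kernel; see Nicaise [Ni] for the failure of injectivity with rational coefficients. Röndigs [R] proved surjectivity onto the Grothendieck ring of finite motivic cell complexes, where no summands are taken. We know of no previous example of an integral motive over an algebraically closed field which is not a virtual variety. Modules over endomorphism rings of abelian varieties and of integral Hodge structures were used to study $K_0(\mathrm{Var}_k)$ by Poonen [P], Ekedahl [Ek] and Efimov [Ef]; see also [S-S] for integral cohomology. The principle that duality acts trivially modulo $\mathbb L-1$ goes back to Laumon [La], and is visible on Bittner's involution [Bi]. Our projector is a form of Milnor's patching of projective modules ([Mi], §2), and Theorem 2 uses the gluing of elliptic curves studied by Frey and Kani [F-K].

Section 1 defines the invariants, and Section 2 computes the correspondences needed to evaluate them. Section 3 constructs the classes of infinite order and Section 4 the torsion classes. Section 5 gives the application to mixed motives.

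## 1. Duality invariants

### 1.1 Motives

Throughout, $k$ has characteristic zero and $\bar k$ is an algebraic closure. We fix an adequate equivalence relation $\sim$ on cycles with integer coefficients, at least as fine as numerical equivalence, and we write $A^*_\sim$ for the groups of cycle classes.

We follow the conventions of [Sc]. An object of $\mathbf M_\sim(k,\Lambda)$ is a triple $(X,p,m)$, with $X$ smooth and projective over $k$, $p$ an idempotent correspondence with coefficients in $\Lambda$, and $m\in\mathbb Z$. For $X$ of pure dimension $d$,
$$\mathrm{Hom}\big((X,p,m),(Y,q,n)\big)=q\circ\big(A_\sim^{d+n-m}(X\times Y)\otimes\Lambda\big)\circ p .$$
We put $h(X)=(X,\Delta_X,0)$ and $(X,p,m)(j)=(X,p,m+j)$. The group $K_0$ is formed with respect to direct sums.

Let $\mathbf N_\Lambda=\mathbf M_{\rm num}(\bar k,\Lambda)$ and $\mathbf N=\mathbf N_{\mathbb Z}$. Note that we divide by numerical equivalence before tensoring with $\Lambda$. The groups of morphisms in $\mathbf N$ are free of finite rank ([Fu], Example 19.1.4). A ring homomorphism $\Lambda\to\Lambda'$ gives an additive functor
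$$\mathbf M_\sim(k,\Lambda)\to\mathbf N_{\Lambda'}\tag{1.1}$$
which commutes with twists and maps $h(X)$ to $h(X_{\bar k})$.

### 1.2 Virtual varieties

By [G-S], Theorem 4 and Proposition 5, there is a unique ring homomorphism from $K_0(\mathrm{Var}_k)$ to the Grothendieck ring of effective integral Chow motives which maps $[X]$ to $[h(X)]$ for $X$ smooth and projective. It maps $\mathbb L$ to $[h(\operatorname{Spec}k)(-1)]$, and so it induces (0.1).

By resolution of singularities, smooth projective varieties generate the group $K_0(\mathrm{Var}_k)$. Therefore the virtual varieties are exactly the integer linear combinations of the classes $[h(X)(j)]$, with $X$ smooth and projective and $j\in\mathbb Z$.

### 1.3 A rank invariant

A *test motive* is an object $N=(Y,\pi,0)$ of $\mathbf N$ such that $Y$ is connected, $\pi$ equals its transpose ${}^t\pi$, and the ring $R=\mathrm{End}(N)$ is commutative. Transposition defines an involution $x\mapsto\bar x$ of $R$. For $M$ in $\mathbf N_\Lambda$ we put
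$$S(M)=\bigoplus_{j\in\mathbb Z}\mathrm{Hom}(N(j),M),\qquad S'(M)=\bigoplus_{j\in\mathbb Z}\mathrm{Hom}(M,N(j)).$$
Almost all terms vanish for reasons of dimension, so these are finitely generated modules over $R\otimes\Lambda$. There is a pairing
$$S'(M)\times S(M)\to R\otimes\Lambda,\qquad\langle\beta,\alpha\rangle=\sum_j\beta_j\circ\alpha_j .$$
These data do not change when $M$ is twisted, and they take direct sums to orthogonal sums.

Let $X$ be connected, smooth and projective of dimension $d$ over $\bar k$, and put $j'=\dim Y-d-j$. Transposition gives bijections
$$\mathrm{Hom}(N(j),h(X))\to\mathrm{Hom}(h(X),N(j')),\qquad \mathrm{Hom}(h(X),N(j))\to\mathrm{Hom}(N(j'),h(X)).$$
It therefore exchanges $S(h(X))$ and $S'(h(X))$, and we have
$${}^t(\alpha\circ x)=\bar x\circ{}^t\alpha\quad(x\in R),\qquad\langle{}^t\alpha,{}^t\beta\rangle=\overline{\langle\beta,\alpha\rangle}.\tag{1.2}$$

Now let $\kappa$ be a field and $\varphi:R\to\kappa$ a ring homomorphism, extended $\kappa$-linearly to $R\otimes\kappa$. Put $\bar\varphi(x)=\varphi(\bar x)$. For $M$ in $\mathbf N_\kappa$, let $m_\varphi(M)$ be the rank of the $\kappa$-bilinear form $\varphi(\langle\ ,\ \rangle)$, and define
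$$r_{N,\varphi}(M)=m_\varphi(M)-m_{\bar\varphi}(M).$$

**Proposition 1.** *Given a ring homomorphism $\Lambda\to\kappa$, the function $r_{N,\varphi}$ induces a homomorphism $C_\sim(k,\Lambda)\to\mathbb Z$.*

*Proof.* The function is additive and invariant under twists. Composing it with (1.1) gives a homomorphism on $K_0(\mathbf M_\sim(k,\Lambda))$. By the second formula in (1.2), $m_\varphi(h(X))=m_{\bar\varphi}(h(X))$ for every connected smooth projective $X$ over $\bar k$. By 1.2, the homomorphism vanishes on virtual varieties. ∎

### 1.4 An ideal class invariant

Assume that $R$ is an order in a CM field $K$ and that its involution is complex conjugation. For a finitely generated $R$-module $P$, let $\mathrm{st}(P)\in\mathrm{Cl}(K)$ be the class of the top exterior power of the projective $\mathcal O_K$-module $(P\otimes_R\mathcal O_K)/\text{torsion}$. It takes direct sums to products. For $M$ in $\mathbf N$, define
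$$s_N(M)=\mathrm{st}(S(M))\cdot\overline{\mathrm{st}(S'(M))}^{\,-1}.$$

**Proposition 2.** *The function $s_N$ induces a homomorphism $C_\sim(k,\mathbb Z)\to\mathrm{Cl}(K)$.*

*Proof.* It takes direct sums to products and is invariant under twists. By the first formula in (1.2), $S'(h(X))$ is the conjugate of the $R$-module $S(h(X))$. Hence $s_N(h(X))=1$, and we conclude by 1.2. ∎

## 2. Products of elliptic curves

### 2.1

Let $C$ be a smooth projective geometrically connected curve with a rational point $o$, and let $J(C)=\mathrm{Pic}^0(C)$. Put
$$h^1(C)=(C,\ \Delta_C-[o\times C]-[C\times o],\ 0).$$
The projector is integral and equal to its transpose. For two such curves, the decomposition
$$\mathrm{Pic}(C\times C')=\mathrm{Pic}(C)\oplus\mathrm{Pic}(C')\oplus\mathrm{Hom}(J(C),J(C'))$$
gives, for Chow motives with integer coefficients, the classical identification
$$\mathrm{Hom}(h^1(C),h^1(C'))=\mathrm{Hom}(J(C),J(C'))\tag{2.1}$$
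(see [Ma] and [Sc], §3). It is compatible with composition, and transposition corresponds to passing to the dual homomorphism.

We identify an elliptic curve with its Jacobian. A homomorphism $u:E\to E'$ thus gives a morphism $u:h^1(E)\to h^1(E')$. If $E$ has complex multiplication, transposition is complex conjugation on $\mathrm{End}(E)$.

For two elliptic curves we write
$$N(F,E)=h^1(F)\otimes h^1(E).$$
This is a summand of $h(F\times E)$. Its class is the virtual variety $\chi\big(([F]-[\mathbb P^1])([E]-[\mathbb P^1])\big)$.

### 2.2

In the next lemma all curves are over $\bar k$ and all morphisms are taken in $\mathbf N$.

**Lemma 1.**

i) *Let $N$ and $N'$ be both of the form $h^1(C)$, or both of the form $N(F,E)$. Then $\mathrm{Hom}(N,N'(j))=0$ for $j\ne0$.*

ii) *Let $F,F'$ be elliptic curves without complex multiplication, and $E,E'$ elliptic curves with complex multiplication. Then the map*
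$$\mathrm{Hom}(F,F')\otimes\mathrm{Hom}(E,E')\to\mathrm{Hom}(N(F,E),N(F',E'))$$
*is surjective. Both $h^1(E)$ and $N(F,E)$ have endomorphism ring $\mathrm{End}(E)$.*

iii) *Let $E_1,E_2$ have complex multiplication by the maximal orders $\mathcal O_1,\mathcal O_2$ of two distinct imaginary quadratic fields $K_1,K_2$. Then $\mathrm{End}(N(E_1,E_2))=\mathcal O_1\otimes\mathcal O_2$, an order in the field $K_1\otimes K_2$. There is no non-zero morphism between two such motives whose quartic fields are not isomorphic.*

*Proof.* A given correspondence is defined, together with the curves, over a countable algebraically closed subfield of $\bar k$, which we embed in $\mathbb C$. It then induces a morphism of integral Hodge structures. If this morphism is zero, the correspondence has zero cohomology class, hence is numerically trivial. This proves i), since the cohomology of $N$ and that of $N'$ lie in one and the same degree.

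It also reduces the surjectivity assertions to a computation of morphisms of Hodge structures. Write $H_E=H^1(E(\mathbb C),\mathbb Z)$ and $V_E=H_E\otimes\mathbb Q$. The group $\mathrm{Hom}(E,E')$ is the group of all Hodge morphisms $H_E\to H_{E'}$.

For ii), let $G$ be the Hodge group of $F\times F'\times E\times E'$. The rational Hodge morphisms from $V_F\otimes V_E$ to $V_{F'}\otimes V_{E'}$ are the $G$-invariants in
$$\mathrm{Hom}_{\mathbb Q}(V_F,V_{F'})\otimes\mathrm{Hom}_{\mathbb Q}(V_E,V_{E'}).$$
The derived group of $G$ acts trivially on the second factor, because the Hodge groups of $E$ and $E'$ are tori. The Hodge group of $F\times F'$ is a connected reductive subgroup of $SL_2\times SL_2$ which maps onto each factor, so it is semisimple. Hence the derived group of $G$ maps onto it. Taking invariants first under the derived group and then under $G$, we find
$$\mathrm{Hom}(F,F')\otimes\mathrm{Hom}(E,E')\otimes\mathbb Q .$$
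Now $\mathrm{Hom}(F,F')$ and $\mathrm{Hom}(E,E')$ are primitive sublattices of $\mathrm{Hom}_{\mathbb Z}(H_F,H_{F'})$ and $\mathrm{Hom}_{\mathbb Z}(H_E,H_{E'})$. Their tensor product is therefore primitive, and it contains every integral Hodge morphism.

For iii), the Hodge group of $E_i$ is the norm one torus $U_i$ of $K_i$. These tori are not isogenous over $\mathbb Q$, so the Hodge group of $E_1\times E_2$ is $U_1\times U_2$. It acts on $V_{E_1}\otimes V_{E_2}\otimes\mathbb C$ through four distinct characters. Its commutant thus has dimension four and equals $K_1\otimes K_2$. The lattice $H_{E_1}\otimes H_{E_2}$ is an invertible module over $\mathcal O_1\otimes\mathcal O_2$, so this order is the ring of its Hodge endomorphisms. The polarizable Hodge structure $V_{E_1}\otimes V_{E_2}$ is simple, since its endomorphisms form a field. A non-zero morphism between two such structures is thus an isomorphism, and it identifies the quartic fields.

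It remains to see that a non-zero element $x$ of $\mathrm{End}(E)$, or of $\mathcal O_1\otimes\mathcal O_2$, does not become numerically trivial. If it did, so would $x\bar x$, and by the Lefschetz formula the trace of $x\bar x$ on cohomology would vanish. But the cohomology is a non-zero vector space over the CM field $K$ in question, and this trace is a positive multiple of $\mathrm{Tr}_{K/\mathbb Q}(x\bar x)>0$. ∎

The motives $h^1(E)$, $N(F,E)$ and $N(E_1,E_2)$ of ii) and iii) are therefore test motives. In each case the involution is complex conjugation.

## 3. Classes of infinite order

### 3.1

**Theorem 1.** *Let $k$ be a field of characteristic zero and $\Lambda$ a commutative ring in which some prime number is not invertible. There is a family $(M_i)_{i\in I}$ of integral Chow motives over $k$, with $\operatorname{card}I=\operatorname{card}k$, such that:*

i) *each $M_i$ is a direct summand of the motive of a smooth projective surface, not necessarily connected;*

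ii) *for every $\sim$, the classes of the $M_i$ in $C_\sim(k,\Lambda)$ are linearly independent over $\mathbb Z$.*

The proof occupies 3.2 to 3.4.

We fix a prime $\ell$ which is not invertible in $\Lambda$, and a homomorphism from $\Lambda$ to a field $\kappa$ of characteristic $\ell$. We choose an imaginary quadratic field in which $\ell$ splits, with ring of integers $\mathcal O$, and write $\ell\mathcal O=\mathfrak l\bar{\mathfrak l}$. Let $\varphi$ be the map $\mathcal O\to\mathcal O/\mathfrak l=\mathbb F_\ell\subset\kappa$, so that $\bar\varphi$ has kernel $\bar{\mathfrak l}$. Choose $a\in\mathcal O$ with $a\equiv1\pmod{\mathfrak l}$ and $a\equiv0\pmod{\bar{\mathfrak l}}$. Then
$$a(1-a)=\ell b\quad\text{for some } b\in\mathcal O.\tag{3.1}$$
Finally, let $E$ be an elliptic curve with $\mathrm{End}(E)=\mathcal O$. We take it to be defined, with all its endomorphisms, over a number field $k_0\subset\bar k$ which is Galois over $\mathbb Q$.

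### 3.2

Let $f:F\to F'$ be an isogeny of degree $\ell$ between elliptic curves over a subfield of $\bar k$ containing $k_0$, and let $g$ be the dual isogeny. Put $N=N(F,E)$ and $N'=N(F',E)$, viewed for the moment as integral Chow motives. The ring $\mathcal O$ acts on both through the second factor. The morphisms $f:N\to N'$ and $g:N'\to N$ commute with this action, and $gf=\ell$, $fg=\ell$.

Consider the endomorphism
$$p=\begin{pmatrix}a&bg\\ f&1-a\end{pmatrix}$$
of $N\oplus N'$. By (3.1),
$$p^2=\begin{pmatrix}a^2+\ell b&abg+(1-a)bg\\ af+(1-a)f&\ell b+(1-a)^2\end{pmatrix}=p .$$
Let $M(f)$ be the image of $p$. It is a direct summand of the integral Chow motive of $(F\times E)\amalg(F'\times E)$.

**Proposition 3.** *If $F$ has no complex multiplication over $\bar k$, then $r_{N,\varphi}(M(f))=1$.*

*Proof.* The groups $\mathrm{Hom}(F,F')$ and $\mathrm{Hom}(F',F)$ are infinite cyclic. They are generated by $f$ and $g$, whose degree is prime. By Lemma 1, only the terms with $j=0$ occur in $S$ and $S'$, and the morphisms $N\to M(f)$ and $M(f)\to N$ in $\mathbf N_\kappa$ are all of the form
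$$\alpha=p\circ\begin{pmatrix}x\\ yf\end{pmatrix},\qquad\beta=\begin{pmatrix}x'&y'g\end{pmatrix}\circ p,\qquad x,y,x',y'\in\mathcal O\otimes\kappa .$$
Since $\ell=0$ in $\kappa$, we get
$$\beta\circ\alpha=a\,x'x+\ell b\,x'y+\ell\,y'x+\ell(1-a)\,y'y=a\,x'x .$$
As $\varphi(a)=1$ and $\bar\varphi(a)=0$, it follows that $m_\varphi(M(f))=1$ and $m_{\bar\varphi}(M(f))=0$. ∎

With Proposition 1, this already shows that (0.1) is not surjective when $k$ is algebraically closed.

The example depends on $\ell$ not being invertible. Over $\mathbb Z[1/\ell]$, the projector $p$ is the product of the column $\binom af$ and the row $(1,\ (1-a)g/\ell)$, and their product in the other order is the identity of $N$. So $M(f)$ becomes isomorphic to $N$.

### 3.3

To descend to $k$ we need curves which can be told apart from their conjugates. Let $k'=kk_0$, a finite Galois extension of $k$.

**Lemma 2.** *There is a family $(F_i)_{i\in I}$ of elliptic curves over $k'$, without complex multiplication over $\bar k$ and with $\operatorname{card}I=\operatorname{card}k$, with the following property. If $\sigma\in\mathrm{Gal}(k'/k)$ and $\sigma F_i$ is isogenous to $F_{i'}$ over $\bar k$, then $i=i'$ and $\sigma=1$.*

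*Proof.* The $j$-invariant of a curve with complex multiplication is integral over $\mathbb Z$. If two elliptic curves are isogenous, the modular equation shows that each $j$-invariant is integral over the ring generated by the other ([Si], II, §6). It is therefore enough to find elements $j_i$ and valuations $v_i$ of a subfield of $k'$ stable under $\mathrm{Gal}(k'/k)$, such that $v_{i'}(\sigma j_i)<0$ exactly when $i=i'$ and $\sigma=1$. Note that $\mathrm{Gal}(k'/k)$ acts faithfully on $k_0$.

If $k$ is countable, let $I$ be the infinite set of primes which split completely in $k_0$. For $i\in I$, choose a prime ideal $\mathfrak q_i$ of $k_0$ above $i$. Let $v_i$ be its valuation, and let $1/j_i$ generate a positive power of $\mathfrak q_i$.

If $k$ is uncountable, let $(t_i)_{i\in I}$ be a transcendence basis of $k$ over $\mathbb Q$, and let $\theta$ be a primitive element of $k_0$. Put $j_i=1/(t_i-\theta)$, and let $v_i$ be the order of vanishing along $t_i=\theta$ on the field $k_0(t_i:i\in I)$. ∎

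### 3.4

We now prove Theorem 1. For $i\in I$, choose an isogeny $f_i:F_i\to F_i'$ of degree $\ell$, defined over a finite Galois extension $k_i$ of $k$ containing $k'$. Write $M(f_i)=(X_i,p_i,0)$, with $X_i$ a surface over $k_i$.

Regard $X_i$ as a surface over $k$. Since $X_i\times_{k_i}X_i$ is open and closed in $X_i\times_kX_i$, the cycle $p_i$ defines a projector over $k$. Let $M_i$ be its image. Then
$$(M_i)_{\bar k}=\bigoplus_{\sigma\in\mathrm{Gal}(k_i/k)}\sigma M(f_i),$$
where $\sigma M(f_i)$ is a summand of $N(\sigma F_i,\sigma E)\oplus N(\sigma F_i',\sigma E)$.

Let $r_{i'}$ be the invariant of Proposition 1 attached to $\varphi$ and to the test motive $N(F_{i'},E)$. By Lemma 1, the module $S(\sigma M(f_i))$ is zero unless $\sigma F_i$ is isogenous to $F_{i'}$. By Lemma 2, this forces $i=i'$ and $\sigma\in\mathrm{Gal}(k_i/k')$.

Such a $\sigma$ fixes $F_i$, $E$, $a$ and $b$. Hence $\sigma M(f_i)=M(\sigma f_i)$, where $\sigma f_i$ is an isogeny of degree $\ell$ with source $F_i$. Proposition 3 gives
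$$r_{i'}(M_i)=\begin{cases}[k_i:k']&\text{if }i=i',\\0&\text{otherwise.}\end{cases}$$
The $r_{i'}$ are homomorphisms from $C_\sim(k,\Lambda)$ to $\mathbb Z$, so the classes of the $M_i$ are linearly independent. ∎

### 3.5

Over an algebraically closed field, an integral motive of dimension zero is a sum of copies of the motive of a point. The dimension in the next statement is thus the smallest possible.

**Theorem 2.** *Let $\Lambda$ be as in Theorem 1, and assume that $k$ contains $\overline{\mathbb Q}$. There is a direct summand of the integral Chow motive of a disjoint union of curves of genus at most two whose class has infinite order in $C_\sim(k,\Lambda)$.*

*Proof.* We keep the notation of 3.1 and work over $\overline{\mathbb Q}$. Choose a second imaginary quadratic field in which $\ell$ splits, with corresponding data $\mathcal O'$, $\mathfrak l'$, $a'$ and $E'$. The curves $E$ and $E'$ are not isogenous.

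Choose generators $P,Q$ of $E[\mathfrak l],E[\bar{\mathfrak l}]$ and $P',Q'$ of $E'[\mathfrak l'],E'[\bar{\mathfrak l}']$ such that the Weil pairings satisfy $e_\ell(P,Q)\,e_\ell(P',Q')=1$. In $B=E\times E'$, let $\Gamma_1$ and $\Gamma_2$ be the subgroups generated by $(P,P')$ and $(Q,Q')$. Put
$$A_1=B/\Gamma_1,\qquad A_2=B/\Gamma_2,\qquad J=B/(\Gamma_1\oplus\Gamma_2).$$
The group $\Gamma_1\oplus\Gamma_2$ is maximal isotropic in $B[\ell]$, so $J$ has a principal polarization ([Mu], §23). By Weil's theorem [We], $J$ is the Jacobian of a curve of genus two or a product of two elliptic curves.

The diagonal and the difference of the projections give an exact sequence
$$0\to B\to A_1\times A_2\to J\to0 .$$
The endomorphism $(1-a,1-a')$ of $B$ kills $\Gamma_1$, and $(a,a')$ kills $\Gamma_2$. They induce maps $A_1\to B$ and $A_2\to B$, whose sum is a retraction of $A_1\times A_2$ onto $B$. Thus $A_1$ is a direct factor of $E\times E'\times J$, which is a product of Jacobians. By (2.1), it determines a direct summand $M$ of the sum of the motives $h^1$ of the corresponding curves.

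Take $N=h^1(E)$ as test motive. By (2.1) and Lemma 1, the ranks $m_\varphi(M)$ and $m_{\bar\varphi}(M)$ are those of the composition pairing
$$\mathrm{Hom}(A_1,E)\times\mathrm{Hom}(E,A_1)\to\mathcal O$$
reduced modulo $\mathfrak l$ and modulo $\bar{\mathfrak l}$.

The natural map $E\to A_1$ is injective and its cokernel is isogenous to $E'$, so it generates the $\mathcal O$-module $\mathrm{Hom}(E,A_1)$. A homomorphism $A_1\to E$ is an element of $\mathrm{Hom}(B,E)=\mathcal O$ which kills $P$, that is, an element of $\mathfrak l$. The pairing is therefore the multiplication $\mathfrak l\times\mathcal O\to\mathcal O$. Hence $r_{N,\varphi}(M)=0-1=-1$, and Proposition 1 applies. ∎

## 4. Torsion classes

### 4.1

**Theorem 3.** *If $k$ contains $\overline{\mathbb Q}$, every finite abelian group is isomorphic to a subgroup of $C_\sim(k,\mathbb Z)$.*

We shall use the theorem of Yamamoto [Y]: for every $n\ge1$, there are infinitely many real quadratic fields having an ideal class of order $n$.

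### 4.2

Let $K^+=\mathbb Q(\sqrt D)$ be a real quadratic field. Choose elliptic curves $E_1,E_2$ over $\overline{\mathbb Q}$ with complex multiplication by the maximal orders $\mathcal O_1,\mathcal O_2$ of $\mathbb Q(\sqrt{-1})$ and $\mathbb Q(\sqrt{-D})$. The ring $R=\mathcal O_1\otimes\mathcal O_2$ is an order in the CM field $K=K^+(\sqrt{-1})$, and it acts on the Chow motive $N=N(E_1,E_2)$.

An invertible $R$-module $\mathfrak a$ is the image of an idempotent matrix over $R$. The same matrix defines a summand $N\otimes_R\mathfrak a$ of a sum of copies of $N$. Since $R$ is noetherian of dimension one, we have $\mathfrak a\oplus\mathfrak b\simeq R\oplus(\mathfrak a\otimes\mathfrak b)$ for any two invertible modules. Hence the formula
$$\delta(\mathfrak a)=[N\otimes_R\mathfrak a]-[N]$$
defines a homomorphism from the finite group $\mathrm{Pic}(R)$ to $C_\sim(k,\mathbb Z)$.

By Lemma 1, $S(N\otimes_R\mathfrak a)\simeq\mathfrak a$ and $S'(N\otimes_R\mathfrak a)\simeq\mathfrak a^{-1}$. If $c\in\mathrm{Cl}(K)$ is the class of $\mathfrak a\otimes_R\mathcal O_K$, we get
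$$s_N(\delta(\mathfrak a))=c\,\bar c .\tag{4.1}$$
This is the image of the norm of $c$ under the extension map $\mathrm{Cl}(K^+)\to\mathrm{Cl}(K)$.

The map $\mathrm{Pic}(R)\to\mathrm{Cl}(K)$ is surjective ([Ne], I, §12). So is the norm $\mathrm{Cl}(K)\to\mathrm{Cl}(K^+)$, because $K/K^+$ is ramified at infinity ([Wa], Theorem 10.1). The kernel of the extension map is killed by $2$. Consequently, if $K^+$ has an ideal class of order $2n$, we can choose $\mathfrak a$ so that the element (4.1) has order $n$ or $2n$.

### 4.3

To prove Theorem 3, fix $m,n\ge1$ and choose $m$ distinct real quadratic fields, each with an ideal class of order $2n$. By 4.2 we obtain test motives $N_1,\dots,N_m$ and elements $x_1,\dots,x_m$ of finite order in $C_\sim(k,\mathbb Z)$, such that the order of $s_{N_i}(x_i)$ is divisible by $n$.

The $m$ quartic fields have distinct real quadratic subfields. Lemma 1 therefore gives $s_{N_i}(x_{i'})=1$ for $i\ne i'$. By Proposition 2, the finite group generated by the $x_i$ has $(\mathbb Z/n)^m$ as a quotient, and so it has a subgroup isomorphic to $(\mathbb Z/n)^m$. Every finite abelian group embeds in a group of this form. ∎

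## 5. Mixed motives

Let $\mathbf{DM}_{\rm gm}(k)$ be Voevodsky's category of geometric motives with integer coefficients [V]. Its construction involves adding the images of projectors. This step cannot be omitted, even over $\mathbb C$.

**Corollary 1.** *Let $k$ be a field of characteristic zero. Let $\mathbf T$ be the smallest strictly full triangulated subcategory of $\mathbf{DM}_{\rm gm}(k)$ containing all Tate twists of motives of smooth varieties. There is a direct summand $M$ of the motive of a smooth projective surface such that $M^{\oplus n}$ lies in $\mathbf T$ for no $n\ge1$.*

*Proof.* Bondarko proved that the embedding of Chow motives induces an isomorphism from $K_0(\mathbf M_{\rm rat}(k,\mathbb Z))$ to $K_0(\mathbf{DM}_{\rm gm}(k))$ ([Bo], §6.4). By resolution of singularities and the Gysin triangles, the class of the motive of a smooth variety is an integer combination of Tate twists of motives of smooth projective varieties. So the class of every object of $\mathbf T$ is a virtual variety. Take for $M$ any of the motives of Theorem 1. ∎
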